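\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin={26mm,26mm},vmargin={30mm,35mm}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sh}{\mathcal{S}_h}
\newcommand{\Eig}{\mathcal{E}}
\newcommand{\Br}{\mathcal{B}}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1}}

\begin{document}

\title{Exact and arbitrary-order Hodge operators for the lowest-order de Rham sequence on polytopal meshes}
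\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a compatible discretisation on a polytopal mesh can be made arbitrarily accurate while keeping one unknown per cell and the incidence matrices: only the discrete $L^2$-product, or Hodge operator, has to change.
In any dimension, on domains of any topology, and for bounded measurable coefficients, we construct a Hodge operator that reproduces \emph{exactly}, without spurious modes, all the eigenpairs of frequency up to $c/h$.
Its entries decay like $\exp(-c(\mathrm{distance}/h)^\beta)$ for any prescribed $\beta<1$, and $\beta=1$ is impossible.
Using only polynomials, we also construct Hodge operators of any order that have a fixed stencil, have an inverse with a fixed stencil, and are arbitrarily close to a given lowest-order operator.
Both constructions yield explicit Yee-type schemes on general polytopal meshes.
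\end{abstract}

\section{Introduction}

This paper deals with the accuracy that can be reached by the lowest-order discrete de Rham sequence on a polytopal mesh.
This sequence has one unknown per vertex, edge, face, etc., and its operators are the incidence matrices.
We leave it untouched and act only on the discrete $L^2$-product, also called the Hodge operator.
We give two constructions, valid in any dimension, on Lipschitz polytopes of any topology, and on regular quasi-uniform meshes of size $h$.
\begin{enumerate}
\item[(i)] \emph{An exact Hodge operator} (Theorem \ref{th:exact}).
For arbitrary bounded, uniformly positive material coefficients, the discrete and continuous Hodge Laplacians have the same eigenvalues and eigenspaces up to the frequency $c_0/h$.
A dense matrix could achieve this trivially. The point is that this operator and its inverse decay almost exponentially away from the diagonal.
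As a result, the same part of the spectrum is obtained with relative accuracy $\eta$ by a matrix which, like its inverse, couples only $O(|\log\eta|^{1/\beta})$ layers of cells, for any fixed $\beta<1$.
Corner singularities, rough media and high wavenumbers do not affect this rate.
\item[(ii)] \emph{A polynomial Hodge operator of arbitrary degree} (Theorem \ref{th:poly}).
Any consistent lowest-order Hodge operator becomes consistent of order $r+1$ after an arbitrarily small perturbation.
The perturbed matrix and its inverse both have stencils independent of $h$.
The construction involves only finite-dimensional linear algebra, and produces conforming Whitney forms of order $r+1$ with one degree of freedom per cell.
\end{enumerate}
We also prove that the decay in (i) cannot be made exponential, and that the operator in (ii) cannot be made diagonal.
\medskip

These results connect two families of compatible discretisations.
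\smallskip

The first family descends from the Yee scheme \cite{Yee} and includes mimetic finite differences, compatible discrete operators and discrete exterior calculus; see, e.g., \cite{BK,BBM,BE}.
Its principle is that balance laws are represented exactly on cochains, so that the whole error comes from the Hodge operator \cite{Hiptmair}.
How small this error can be made with a local operator is therefore a basic question.
On tensor-product grids, splines give arbitrary order with essentially one unknown per cell \cite{BRSV}.
On unstructured meshes, the convergence results known to us are of order one, or two under symmetry assumptions; see \cite{GP} for a recent analysis.
Explicit time stepping additionally requires a sparse inverse.
This has been achieved at low order \cite{CP,PTS,ER}, while sparse approximate inverses of higher-order mass matrices are observed to lose part of the accuracy \cite{GQ}.

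The second family reaches high order by adding unknowns.
It includes high-order Whitney forms \cite{AFW06,RB}, virtual elements \cite{VEM}, and the fully discrete sequences on polygons and polyhedra of Di Pietro, Droniou and Rapetti \cite{DDR}.
The latter have grown into the Discrete de Rham (DDR) method \cite{DD23,BDDH}, for which uniform Poincar\'e inequalities and conforming liftings are now available in all dimensions \cite{DDHP,DDP}.
The number of unknowns is discussed already in \cite{DDR}, and serendipity techniques remove part of those attached to faces and elements \cite{Ser}.
The mass matrices of these methods generally have dense inverses, and explicit high-order variants rely on enlarged, discontinuous spaces; see, e.g., \cite{CS}.
Result (ii) shows that, with a wider stencil, \emph{all} the high-order unknowns can be removed and the inverse can be made sparse.
\medskip

Result (i) is closer in spirit to the perfect actions of lattice field theory \cite{BW}, which are derived on uniform lattices by Fourier analysis, and to numerical homogenisation.
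For rough coefficients, localised orthogonal decompositions give eigenvalues with a fixed algebraic rate \cite{MP}, higher orders at the price of more unknowns \cite{Maier}, and pollution-free spaces that depend on the frequency \cite{Peterseim}; see \cite{GHV} for $H(\mathrm{curl})$.
For scalar operators, localised functions that capture a spectral subspace are studied in \cite{ELL} and, in the periodic case, in \cite{CGLM}.
We are not aware of an earlier construction of an almost local, spectrally exact discrete complex on a prescribed unstructured mesh.

Several of our tools are borrowed.
The proof of (i) combines the iterative reconstruction of band-limited functions \cite{FG,Pesenson} with finite propagation speed \cite{CGT}, and with an error decomposition of the type used in \cite{GHV}.
The proof of (ii) starts from polynomial fits on patches, as in high-order finite volumes and in \cite{LMSY}; divergence-free reconstructions of this kind appear in \cite{BD}.
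The new steps are the passage from these reconstructions to liftings that commute with the whole complex, the exclusion of spurious modes, and a correction that preserves high-order consistency exactly while making the inverse sparse.

The results are theoretical. The constants are not optimised, they depend on the contrast of the coefficients, and the operators are assembled on patches rather than on single elements.
\medskip

The paper proceeds as follows.
Section \ref{sec:motivation} isolates the quantity that governs the error of Yee-type schemes.
Section \ref{sec:tools} collects notation and tools.
Sections \ref{sec:exact} and \ref{sec:poly} contain the exact and the polynomial constructions, respectively.

\section{Motivation}\label{sec:motivation}

Let $\Omega\subset\Real^n$ be a bounded polytopal domain with Lipschitz boundary.
For $0\le k\le n$, let $\alpha^k$ be a measurable field of symmetric endomorphisms of alternating $k$-forms, with eigenvalues in $[a^{-1},a]$ for some $a\ge1$.
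We equip $L^2\Lambda=\bigoplus_kL^2\Lambda^k(\Omega)$ with the product
\[
(u,w):=\sum_{k=0}^n\int_\Omega\alpha^ku^k\cdot w^k
\]
and the corresponding norm $\|\cdot\|$. A subscript restricts the domain of integration.
We denote by $H\Lambda$ the domain of the exterior derivative $\dd$.
It is either the space of all $u\in L^2\Lambda$ with $\dd u\in L^2\Lambda$ (\emph{natural} boundary conditions), or its subspace of forms with zero trace (\emph{essential} boundary conditions). Both cases are treated together.
Let $\delta$ be the Hilbert adjoint of $\dd$.
The operator $D:=\dd+\delta$ is self-adjoint with compact resolvent \cite{Picard}, and $\Delta:=D^2$ is the Hodge Laplacian.

Consider, for a $k$-form $E$ and a $(k+1)$-form $B$, the problem
\begin{equation}\label{eq:maxwell}
\partial_tB+\dd E=0,\qquad(\partial_tE,w)-(B,\dd w)=-(j,w)\quad\forall w\in H\Lambda^k.
\end{equation}
For $n=3$ and $k=1$ these are Maxwell's equations, with permittivity $\alpha^1$ and inverse permeability $\alpha^2$.

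Let $(X,\dd_h)$, with $X=\bigoplus_kX^k$, be the cochain complex of a mesh, endowed with a scaled Euclidean product $\langle\cdot,\cdot\rangle$ (see Section \ref{sec:mesh}).
A \emph{Hodge operator} is a symmetric positive definite map $H:X\to X$ that preserves the degree. We set
\[
(v,w)_H:=\langle Hv,w\rangle,\qquad|v|_H:=(v,v)_H^{1/2},\qquad\delta_H:=H^{-1}\dd_h^*H,\qquad D_H:=\dd_h+\delta_H,\qquad\Delta_H:=D_H^2.
\]
Here and below, ${}^*$ is the adjoint for $\langle\cdot,\cdot\rangle$ and $(\cdot,\cdot)$.
A \emph{cochain map} is a bounded linear map that preserves the degree, respects the domains of the differentials, and commutes with them.
Given cochain maps $J:L^2\Lambda\to X$ and $W:X\to L^2\Lambda$, the Yee-type scheme for \eqref{eq:maxwell} reads
\begin{equation}\label{eq:yee}
\partial_tB_h+\dd_hE_h=0,\qquad(\partial_tE_h,v)_H-(B_h,\dd_hv)_H=-(j,Wv)\quad\forall v\in X^k,
\end{equation}
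with initial values $JE(0)$ and $JB(0)$.
It conserves $\dd_hB_h$ and, when $j=0$, the discrete energy. It can be advanced explicitly in time if $H$ and $H^{-1}$ are sparse.
Define the \emph{consistency error} $\varepsilon_H(u)\in X$ of $u\in L^2\Lambda$ by
\begin{equation}\label{eq:eps}
(\varepsilon_H(u),v)_H=(Ju,v)_H-(u,Wv)\qquad\forall v\in X.
\end{equation}

\begin{lemma}[The Hodge operator governs the error]\label{lem:error}
If $(E,B)$ solves \eqref{eq:maxwell} and is continuously differentiable in time with values in $L^2\Lambda$, then
\begin{multline*}
\big(|E_h-JE|_H^2+|B_h-JB|_H^2\big)^{1/2}(t)\\
\le|\varepsilon_H(B(0))|_H+|\varepsilon_H(B(t))|_H+\int_0^t\big(|\varepsilon_H(\partial_tE)|_H+|\varepsilon_H(\partial_tB)|_H\big).
\end{multline*}
\end{lemma}

\begin{proof}
Set $e:=E_h-JE$ and $b:=B_h-JB+\varepsilon_H(B)$. Apply $J$ to the first equation in \eqref{eq:maxwell}, take $w=Wv$ in the second, and subtract from \eqref{eq:yee}. This gives
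\[
\partial_tb+\dd_he=\varepsilon_H(\partial_tB),\qquad\partial_te-\delta_Hb=-\varepsilon_H(\partial_tE).
\]
Testing by $b$ and $e$ shows that $(|e|_H^2+|b|_H^2)^{1/2}$ grows at most at the rate $|\varepsilon_H(\partial_tE)|_H+|\varepsilon_H(\partial_tB)|_H$. Its initial value is $|\varepsilon_H(B(0))|_H$, and the triangle inequality concludes the proof.
\end{proof}

The same quantity governs stationary problems.
For example, if $(\sigma,u)$ solves the mixed magnetostatic problem of \cite[Section 2]{DDR}, the residual of $(J\sigma,Ju)$ in its discrete version consists of $\varepsilon_H(\sigma)$, $\varepsilon_H(u)$, $\varepsilon_H(\dd\sigma)$ and $\varepsilon_H(\dd u)$.
We therefore look for well-conditioned Hodge operators that make $\varepsilon_H$ small and are local together with their inverses.

\section{Basic tools and notation}\label{sec:tools}

\subsection{Meshes, cochains and polynomial forms}\label{sec:mesh}

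A mesh is a finite set of oriented closed cells whose relative interiors partition $\overline\Omega$.
A $q$-cell is a polytope of a $q$-dimensional affine subspace, homeomorphic to a closed $q$-ball, whose boundary is a union of cells.
The $n$-cells are called elements and denoted by $T$.
Cells need not be convex, and adjacent faces may be coplanar, so hanging nodes are allowed.
We assume that every cell has diameter at most $h$, and is a union of simplices of a conforming simplicial mesh $\Sh$ whose $n$-simplices have inradius at least $\rho h$.
This is the quasi-uniform case of the usual regularity assumption \cite{DDHP}.
A point $x_f$ is fixed in each cell $f$.

We write $\lesssim$ and $\simeq$ for inequalities and equivalences up to positive constants, and $c$, $C$ for such constants.
They may depend on $\Omega$, $a$, $\rho$, the polynomial degrees, and the exponent $\beta$ below, but not otherwise on the mesh or the coefficients.

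The space $X^k$ consists of the families $v=(v_f)$ of real numbers indexed by the $k$-cells. For essential boundary conditions, $v_f=0$ when $f\subset\partial\Omega$.
The differential $\dd_h$ is given by the signed incidence matrices.
Up to scaling, this is the sequence of \cite{DDR} for the polynomial degree $0$.
On $X^k$ we set $\langle v,w\rangle:=h^{n-2k}\sum_fv_fw_f$, with norm $|\cdot|$. Restricting the sum to the cells of $T$ defines $|\cdot|_T$.

Fix $m\ge1$, and let $V=\bigoplus_k\mathcal P_m^-\Lambda^k(\Sh)\cap H\Lambda$ be the complex of trimmed finite element forms on $\Sh$ \cite{AFW06}.
We write $V(f)$ for the same complex on a cell $f$, without boundary conditions.
The de Rham map $(Iw)_f:=\int_f\tr_fw$ commutes with the differentials. By scaling,
\begin{equation}\label{eq:scaling}
|Iw|_T+h\|\dd w\|_T\lesssim\|w\|_T\quad\forall w\in V(T),\qquad h|\dd_hv|\lesssim|v|\quad\forall v\in X.
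\end{equation}
An operator is \emph{cellwise} if it is defined on each cell, regardless of boundary conditions, and commutes with the restriction to subcells. Such an operator preserves essential boundary conditions.

\subsection{Lowest-order liftings}

\begin{lemma}[Contraction of $\Ker I$]\label{lem:K}
Let $\mathcal N:=\{w\in V:Iw=0\}$. There is a cellwise linear map $K:\mathcal N\to\mathcal N$, lowering the degree by one, such that
\[
\dd K+K\dd=\id,\qquad\|Kw\|_T\lesssim h\|w\|_T.
\]
\end{lemma}

\begin{proof}
Let $\mathcal N(f)$ be the kernel of $I$ in $V(f)$, and $\mathcal N_0(f)$ its subcomplex of forms with zero trace on $\partial f$.
The forms of $V(f)$ with zero trace have the cohomology of the pair $(f,\partial f)$; see \cite[Section 5]{CMO}.
This cohomology is one-dimensional, lies in degree $\dim f$, and is detected by the integral over $f$.
Hence $\mathcal N_0(f)$ is exact.
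The Moore--Penrose inverse $\kappa_f$ of $\dd$ on $\mathcal N_0(f)$, for the Euclidean norm of the degrees of freedom, therefore satisfies $\dd\kappa_f+\kappa_f\dd=\id$.

We define $K$ by induction on $\dim f$. At vertices, $\mathcal N(f)=\{0\}$.
For $w\in\mathcal N(f)$, let $K'w\in\mathcal N(f)$ be the extension of $K\tr_{\partial f}w$ whose remaining degrees of freedom vanish.
By the induction hypothesis, $\id-\dd K'-K'\dd$ is a cochain map from $\mathcal N(f)$ into $\mathcal N_0(f)$. Thus
\[
K:=K'+\kappa_f(\id-\dd K'-K'\dd)
\]
has the required traces and satisfies $\dd K+K\dd=\id$.

Order the vertices of $\Sh$ and express the degrees of freedom in barycentric coordinates.
The matrix of $K$ on $T$ then depends only on the combinatorial structure of the cells and simplices of $T$, for which there are finitely many possibilities.
The bound follows because, for a $k$-form, $\|w\|_T$ is equivalent to $h^{n/2-k}$ times the Euclidean norm of its degrees of freedom.
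\end{proof}

We call \emph{lowest-order lifting} a cellwise cochain map $W_0:X\to V$ such that
\begin{equation}\label{eq:W0}
IW_0=\id,\qquad\|W_0v\|_T\lesssim|v|_T,\qquad W_0I\gamma=\gamma\ \text{ on $T$ for every constant form $\gamma$}.
\end{equation}
Liftings of this kind are well known \cite{Christiansen,BBM}. We include a short construction.

\begin{lemma}[Existence of a lowest-order lifting]\label{lem:W0}
A lowest-order lifting exists for every $m\ge1$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a constant $k$-form on a cell $f$ with $\dim f>k$.
Write $\star\gamma=\dd\mu$ with $\mu$ affine and pointwise bounded by $Ch|\gamma|$.
The Stokes formula applied to $\gamma\wedge\mu$ bounds $|\gamma|$ by the largest of its traces on the facets of $f$, up to a constant.
By induction, $h^k|\gamma|\lesssim\max_{f'}|\int_{f'}\gamma|$, where $f'$ ranges over the $k$-cells of $f$.

Hence, for $v\in X^k$ and $\dim f\ge k$, there is a unique constant $k$-form $\gamma_f(v)$ on $f$ whose integrals over these cells fit $v$ in the least-squares sense, and $h^k|\gamma_f(v)|\lesssim\max_{f'}|v_{f'}|$.
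Let $\Psi v$ be the Whitney form on $\Sh$ whose integral over each $k$-simplex is that of $\gamma_f(v)$, with $f$ the smallest cell containing the simplex.
Then $\Psi$ is cellwise and satisfies \eqref{eq:W0}.

The defect $\Upsilon:=\dd\Psi-\Psi\dd_h$ takes values in $\mathcal N$, vanishes on interpolates of constants, and satisfies $\Upsilon\dd_h=-\dd\Upsilon$.
Therefore $W_0:=\Psi-K\Upsilon$ satisfies \eqref{eq:W0}, and $\dd W_0-W_0\dd_h=\Upsilon-(\dd K+K\dd)\Upsilon=0$.
\end{proof}

Set $\Pi:=\id-W_0I:V\to\mathcal N$. This is a cochain map and, by \eqref{eq:scaling} and \eqref{eq:W0},
\begin{equation}\label{eq:Pi}
\|\Pi w\|_T\lesssim\min_{\gamma\text{ constant}}\|w-\gamma\|_T.
\end{equation}

\subsection{Local and almost local operators}

The support of $v\in X$ is the set of points $x_f$ with $v_f\neq0$. A function $g$ acts on $X$ through multiplication by $g(x_f)$.
Let $\Gamma$ be an operator from $X$ or $L^2\Lambda$ to $X$ or $L^2\Lambda$.
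We say that $\Gamma$ has \emph{reach} at most $t$ if $\supp\Gamma v$ always lies within distance $t$ of $\supp v$.
For $L\ge1$, a matrix of reach $Lh$ has $O(L^n)$ nonzero entries per row.

Let $\beta\in(0,1]$. A \emph{weight} is a function $g:\overline\Omega\to\Real$ such that $|g(x)-g(y)|\le(|x-y|/h)^\beta$.
For $\theta\in\mathbb C$, we set $\Gamma_\theta:=e^{\theta g}\,\Gamma\,e^{-\theta g}$ on the complexified spaces.
We say that $\Gamma$ is \emph{$\beta$-local} if there is $\theta_0\gtrsim1$ such that $\|\Gamma_\theta\|\lesssim1$ for all weights and all $|\theta|\le\theta_0$.
The next lemma is a version of the arguments of Combes--Thomas and Jaffard \cite{CT,Jaffard}.

\begin{lemma}[Calculus of $\beta$-local operators]\label{lem:local}
\leavevmode
\begin{enumerate}
\item[(i)] If $\Gamma$ has reach at most $th$ with $t\ge1$, then $\|\Gamma_\theta\|\lesssim e^{C|\theta|t^\beta}\|\Gamma\|$.
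\item[(ii)] Sums, products and adjoints of $\beta$-local operators are $\beta$-local. If $\Gamma$ is $\beta$-local and $\|\Gamma^{-1}\|\lesssim1$, then $\Gamma^{-1}$ is $\beta$-local.
\item[(iii)] If $\Gamma$ is $\beta$-local then, for all Borel sets $O,O'\subset\overline\Omega$,
\begin{equation}\label{eq:decay}
\|\one_{O'}\Gamma\one_O\|\lesssim\exp\big(-c\,(\dist(O,O')/h)^\beta\big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Cut $\Real^n$ into cubes of side $th$. The operator couples each cube to at most $5^n$ cubes, and $g$ oscillates by at most $Ct^\beta$ on the union of two coupled cubes.

(ii) Only the last claim needs a proof. The map $\theta\mapsto\Gamma_\theta$ is holomorphic, so the Schwarz lemma gives $\|\Gamma_\theta-\Gamma\|\lesssim|\theta|$ for $|\theta|\le\theta_0$.
On a smaller disc, $(\Gamma^{-1})_\theta=(\Gamma_\theta)^{-1}$ is therefore bounded by $2\|\Gamma^{-1}\|$.

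(iii) Use the weight $g=(\dist(\cdot,O)/h)^\beta$ and $\theta=\theta_0$.
\end{proof}

Truncating a matrix does not make its inverse sparse. We use instead an incomplete Cholesky factorisation with a multicolour ordering; compare \cite{SSO}.

\begin{lemma}[Sparse approximation with sparse inverse]\label{lem:cholesky}
Let $H\simeq\id$ be a $\beta$-local Hodge operator. For each $L\ge1$, there is an invertible degree-preserving $A:X\to X$ such that $A$ and $A^{-1}$ have reach at most $CLh$, and
\[
\|A\|+\|A^{-1}\|\lesssim1,\qquad\|A^*A-H\|\lesssim e^{-cL^\beta}.
\]
The constants do not depend on $L$.
\end{lemma}

\begin{proof}
We work in each degree separately. Cut $\Real^n$ into cubes of side $Lh$, and colour them with $2^n$ colours according to the parities of their indices. Distinct cubes of the same colour are at least $Lh$ apart.
Group the unknowns by the colour of $x_f$.
Block Gaussian elimination gives $H=U^*\Sigma U$, where $U$ is block upper triangular with identity diagonal blocks and $\Sigma$ is block diagonal.

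All Schur complements inherit the spectral bounds of $H$, and restriction to a set of unknowns commutes with the weights.
By Lemma \ref{lem:local}(ii), applied a number of times depending only on $n$, the matrices $U$ and $\Sigma$ are $\beta$-local uniformly in $L$.

Obtain $U_L$ by deleting from $U$ the entries with $|x_f-x_{f'}|>Lh$, and $\Sigma_L$ by deleting from $\Sigma$ the entries that couple distinct cubes.
By \eqref{eq:decay} and the Schur test, $\|U-U_L\|+\|\Sigma-\Sigma_L\|\lesssim e^{-cL^\beta}$.
The matrix $\Sigma_L$ consists of principal submatrices of $\Sigma$, one per cube. So $\Sigma_L\simeq\id$, and $\Sigma_L^{\pm1/2}$ have reach at most $\sqrt nLh$.
Finally, $U_L^{-1}=\sum_{i<2^n}(\id-U_L)^i$. We can thus take $A:=\Sigma_L^{1/2}U_L$.
\end{proof}

\subsection{A commuting quasi-interpolator}

We use two known results, each valid for both types of boundary conditions.

The first is the construction of smoothed projections \cite{AFW06,CW,Licht}.
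Mollification followed by canonical interpolation gives a cochain map $\tilde\pi:L^2\Lambda\to V$ of reach at most $Ch$, with $\|\tilde\pi\|\lesssim1$, and such that $\id-\tilde\pi$ has norm at most $\frac12$ on $V$ for the unweighted $L^2$-norm.
Then $\pi:=\sum_{i\ge0}(\id-\tilde\pi)^i\tilde\pi$ is a uniformly bounded cochain projection onto $V$. From now on,
\[
J:=I\pi.
\]
The values of $Ju$ are smoothed versions of the integrals of $u$ over the cells, and they are the exact integrals if $u\in V$.

The second is \cite[Theorem 4.6]{CM}. Let $\mathcal H$ denote the forms with coefficients in $H^1(\Omega)$ for natural boundary conditions, and in $H^1_0(\Omega)$ for essential ones. There are bounded operators $P,P':L^2\Lambda\to\mathcal H$, depending only on $\Omega$, such that
\begin{equation}\label{eq:CM}
u=\dd Pu+P\dd u+P'u\qquad\forall u\in H\Lambda.
\end{equation}

\begin{lemma}[Properties of $J$]\label{lem:J}
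The cochain map $J$ is $\beta$-local for every $\beta\in(0,1]$, and $JW_0=\id$.
Moreover, $Z:=\id-W_0J$ satisfies, for all $u\in H\Lambda$ and all $w$ in the domain of $\delta$,
\begin{equation}\label{eq:weak}
|(Zu,w)|\lesssim h\big(\|u\|\,\|\delta w\|+\|\dd u\|\,\|w\|+\|u\|\,\|w\|\big).
\end{equation}
\end{lemma}

\begin{proof}
The operator $I(\id-\tilde\pi)^i\tilde\pi$ has norm $\lesssim2^{-i}$ and reach at most $C(i+1)h$. Summing the bounds of Lemma \ref{lem:local}(i) shows that $J$ is $\beta$-local.
Since $\pi$ is the identity on $V$, we have $JW_0=IW_0=\id$.

For $y\in\mathcal H$, write $Zy=(y-\pi y)+\Pi\pi y$.
The boundedness of $\pi$, estimate \eqref{eq:Pi}, and first-order approximation by $V$ and by piecewise constants give $\|Zy\|\lesssim h\|y\|_{H^1}$.
As $Z$ commutes with $\dd$, \eqref{eq:CM} yields
\[
(Zu,w)=(ZPu,\delta w)+(ZP\dd u,w)+(ZP'u,w),
\]
and \eqref{eq:weak} follows.
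\end{proof}

\begin{remark}[Stability]
Every Hodge operator $H\simeq\id$ satisfies uniform Poincar\'e inequalities.
Indeed, if $y=\dd_hv$ and $u$ is the minimal solution of $\dd u=W_0y$, then $\dd_hJu=y$ and $|Ju|\lesssim|y|$.
By \cite[Theorem 3.2]{AFW10}, all the Hodge operators constructed below thus give uniformly stable mixed discretisations of $\Delta$.
\end{remark}

\section{An exact Hodge operator}\label{sec:exact}

In this section we take $m=1$, and $W_0$ is given by Lemma \ref{lem:W0}.
For $\omega\ge0$, let $\Eig(\omega)$ be the span of the eigenforms of $\Delta$ with eigenvalue at most $\omega^2$. It contains the harmonic forms and is stable under $\dd$ and $\delta$.

\begin{theorem}[Exact Hodge operator]\label{th:exact}
Let $\beta\in(0,1)$. There are $h_0,c_0>0$, depending only on $\Omega$, $a$, $\rho$ and $\beta$, with the following property.
If $h\le h_0$, there is a cochain map $W:X\to L^2\Lambda$ such that, setting $H:=W^*W$:
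\begin{enumerate}
\item[(i)] $JW=\id$, $H\simeq\id$, and the operators $W$, $H$ and $H^{-1}$ are $\beta$-local;
\item[(ii)] $WJu=u$ and $\varepsilon_H(u)=0$ for all $u\in\Eig(c_0/h)$;
\item[(iii)] for every $\lambda\in[0,c_0^2/h^2]$, $J$ is an isometry from $\Ker(\Delta-\lambda)$ onto $(\Ker(\Delta_H-\lambda),|\cdot|_H)$, with inverse $W$.
\end{enumerate}
\end{theorem}

\subsection{Preliminary results}

Fix an even function $\varphi:\Real\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, such that $|\varphi^{(i)}|\le C^{i+1}(i!)^{1/\beta}$ for all $i\ge0$.
Such Gevrey functions exist because $\beta<1$. Their Fourier transform satisfies $|\hat\varphi(t)|\lesssim e^{-c|t|^\beta}$.

\begin{lemma}[A commuting spectral filter]\label{lem:filter}
Let $M\ge1$, $\ell:=Mh$ and $\Phi:=\varphi(\ell D)$. Then $\Phi$ is a self-adjoint cochain map, equal to the identity on $\Eig(1/\ell)$, and
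\begin{equation}\label{eq:filter}
\|\Phi\|\le1,\qquad\|\dd\Phi\|\le2/\ell,\qquad\|\delta\Phi\|\le2/\ell.
\end{equation}
It is $\beta$-local, with constants that also depend on $M$.
\end{lemma}

\begin{proof}
Since $\varphi$ is even, $\Phi$ is a function of $\Delta$. It thus preserves the degree and commutes with $\dd$.
The bounds \eqref{eq:filter} follow from the spectral theorem and $\|Du\|^2=\|\dd u\|^2+\|\delta u\|^2$.

To prove locality, we recall why $D$ has finite propagation speed even for rough coefficients.
Let $\chi$ be a real Lipschitz function. Multiplication by $\chi$ preserves the domain of $\dd$, with $[\dd,\chi]=\dd\chi\wedge{}$. By duality it preserves the domain of $\delta$, with $[\delta,\chi]=-(\dd\chi\wedge{})^*$.
Hence $[D,\chi]$ is a pointwise operator of norm at most $2a\|\nabla\chi\|_\infty$.
For $u$ in the domain of $D$, the function $y(t):=e^\chi e^{\mathrm itD}u$ solves $y'=\mathrm iDy-\mathrm i[D,\chi]y$. Therefore
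\[
\|e^\chi e^{\mathrm itD}u\|\le e^{2a|t|\,\|\nabla\chi\|_\infty}\|e^\chi u\|,
\]
and this extends to all $u\in L^2\Lambda$ by density.
Taking $\chi=s\dist(\cdot,\supp u)$ and letting $s\to\infty$ shows that $e^{\mathrm itD}$ has reach at most $2a|t|$.

Finally, $\Phi=\frac1{2\pi}\int_\Real\hat\varphi(t)e^{\mathrm it\ell D}\,\dd t$. Lemma \ref{lem:local}(i) gives
\[
\|\Phi_\theta\|\lesssim\int_\Real\exp\big(-c|t|^\beta+C|\theta|(1+M|t|)^\beta\big)\,\dd t,
\]
which is bounded when $|\theta|M^\beta$ is small enough.
\end{proof}

\begin{lemma}[Commuting reconstruction of low frequencies]\label{lem:R}
There are $M\simeq1$ and $h_0\simeq1$ such that, for $h\le h_0$ and $\ell=Mh$, there is a $\beta$-local cochain map $R:X\to L^2\Lambda$ with
\[
RJu=u\qquad\forall u\in\Eig(1/\ell).
\]
\end{lemma}

\begin{proof}
Set $N:=\Phi Z\Phi$. Applying \eqref{eq:weak} to $\Phi u$ and $\Phi w$, and using \eqref{eq:filter}, we obtain
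\[
\|N\|\le C(M^{-1}+h),
\]
with $C$ independent of $M$. Fix $M$ and $h_0$ so that $\|N\|\le\frac12$.

Since $N$ commutes with $\dd$, the series $\sum_iN^i$ converges both on $L^2\Lambda$ and in the graph norm of $H\Lambda$. Hence $(\id-N)^{-1}$ is a cochain map, and so is
\begin{equation}\label{eq:R}
R:=\Phi(\id-N)^{-1}\Phi W_0.
\end{equation}
Lemmas \ref{lem:local}, \ref{lem:J} and \ref{lem:filter} show that $R$ is $\beta$-local.
If $u\in\Eig(1/\ell)$, then $\Phi u=u$, so that
\[
(\id-N)u=\Phi(u-Zu)=\Phi W_0Ju.
\]
Plugging this into \eqref{eq:R} gives $RJu=\Phi u=u$.
\end{proof}

\subsection{Proof of the exactness of the Hodge operator}

\begin{proof}[Proof of Theorem \ref{th:exact}]
With $R$ and $\ell$ as in Lemma \ref{lem:R}, write $\Eig:=\Eig(1/\ell)$ and define the cochain map
\[
W:=W_0+ZR.
\]

\step{1. \emph{Proof of (i).}}
From $JW_0=\id$ we get $JZ=0$, hence $JW=\id$.
The operators $W$ and $H$ are $\beta$-local by Lemma \ref{lem:local}(ii).
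Moreover, $|v|=|JWv|\lesssim\|Wv\|\lesssim|v|$, and $\|Wv\|=|v|_H$. Thus $H\simeq\id$, and $H^{-1}$ is $\beta$-local as well.

\step{2. \emph{Proof of (ii).}}
For $u\in\Eig$, we have $WJu=W_0Ju+Zu=u$. Consequently,
\begin{equation}\label{eq:exact.cons}
(Ju,v)_H=(u,Wv)\qquad\forall u\in\Eig,\ \forall v\in X.
\end{equation}
This proves (ii) for any $c_0\le1/M$.

\step{3. \emph{Every low eigenpair is reproduced.}}
By \eqref{eq:exact.cons}, $J$ is an isometry on $\Eig$ and, for $u\in\Eig$ and $v\in X$,
\[
(Ju,\dd_hv)_H=(u,\dd Wv)=(\delta u,Wv)=(J\delta u,v)_H.
\]
Hence $\delta_HJ=J\delta$ on $\Eig$. Since also $\dd_hJ=J\dd$, we infer $\Delta_HJ=J\Delta$ on $\Eig$.

\step{4. \emph{There is no other low eigenpair.}}
The space $J\Eig$ is stable under the self-adjoint operator $\Delta_H$, and therefore so is its $H$-orthogonal complement.
Let $v$ belong to this complement and set $w:=Wv$.
By \eqref{eq:exact.cons}, $w$ is orthogonal to $\Eig$. So is $\dd w$, because $\delta\Eig\subset\Eig$.
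On $\Eig^\perp$, the operator $\kappa:=\delta\Delta^{-1}$ has norm at most $\ell$, and $w=\dd\kappa w+\kappa\dd w$.
Applying $J$ gives $v=\dd_hJ\kappa w+J\kappa\dd w$. Taking the $H$-product with $v$, we find
\[
|v|_H^2=(J\kappa w,\delta_Hv)_H+(J\kappa\dd w,v)_H\lesssim\ell\,|v|_H\big(|\delta_Hv|_H+|\dd_hv|_H\big),
\]
where we used $\|w\|=|v|_H$ and $\|\dd w\|=|\dd_hv|_H$.
Thus $(\Delta_Hv,v)_H\ge c_1^2h^{-2}|v|_H^2$ for some $c_1\simeq1$.
Together with Point 3, this proves (iii) for any $c_0<\min(c_1,1/M)$.
\end{proof}

\subsection{Sparse Hodge operators and explicit schemes}

Denote by $\lambda_i^k$ and $\lambda_i^k(H)$ the eigenvalues of $\Delta$ and $\Delta_H$ in degree $k$, in increasing order and repeated according to multiplicity.

\begin{corollary}[Almost exponential accuracy with sparse matrices]\label{cor:sparse}
In the setting of Theorem \ref{th:exact}, for each $L\ge1$ there is a Hodge operator $H_L\simeq\id$ such that $H_L$ and $H_L^{-1}$ have reach at most $CLh$, and
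\begin{equation}\label{eq:eig}
|\lambda_i^k(H_L)-\lambda_i^k|\lesssim e^{-cL^\beta}\lambda_i^k\qquad\text{for all $k$ and $i$ such that $\lambda_i^k\le c_0^2/h^2$}.
\end{equation}
If $j=0$ and $E(0),B(0)\in\Eig(\omega)$ with $\omega\le c_0/h$, the scheme \eqref{eq:yee} based on $H_L$ satisfies, for all $t\ge0$,
\begin{equation}\label{eq:time}
|E_h(t)-JE(t)|+|B_h(t)-JB(t)|\lesssim(1+\omega t)\,e^{-cL^\beta}\big(\|E(0)\|+\|B(0)\|\big).
\end{equation}
The constants do not depend on $L$, $i$, $\omega$ or $t$.
\end{corollary}

\begin{proof}
Let $H_L:=A^*A$ be given by Lemma \ref{lem:cholesky}. Then $(1+\eta)^{-1}H\le H_L\le(1+\eta)H$ with $\eta\lesssim e^{-cL^\beta}$.
We compare eigenvalues as in \cite{Dodziuk}.
The reciprocal of the $i$-th positive eigenvalue of $\delta_H\dd_h$ on $X^k$ equals
\begin{equation}\label{eq:maxmin}
\max_{\substack{Y\subset\dd_hX^k\\\dim Y=i}}\ \min_{y\in Y\setminus\{0\}}\ \min_{\dd_hv=y}\frac{|v|_H^2}{|y|_H^2}.
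\end{equation}
It therefore changes at most by a factor $(1+\eta)^2$ when $H$ is replaced by $H_L$.
The positive eigenvalues of $\Delta_H$ on $X^k$ are those of $\delta_H\dd_h$ on $X^k$ and on $X^{k-1}$, and the dimension of its kernel does not depend on $H$.
Now \eqref{eq:eig} follows from Theorem \ref{th:exact}(iii).

By \eqref{eq:exact.cons}, $|\varepsilon_{H_L}(u)|\lesssim\eta\|u\|$ for $u\in\Eig(\omega)$.
The solution of \eqref{eq:maxwell} stays in $\Eig(\omega)$, conserves its norm, and has a time derivative bounded by $\omega$ times this norm. Lemma \ref{lem:error} gives \eqref{eq:time}.
\end{proof}

\begin{remark}[Comparison with Finite Elements]
By Weyl's law, the eigenvalues in \eqref{eq:eig} form a fixed fraction of the whole discrete spectrum when $h$ is small.
Thus a bounded number of unknowns per wavelength suffices for any accuracy, and the stencil grows only polylogarithmically with the accuracy and with the number of periods simulated.
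No Sobolev regularity of the eigenforms is required, in contrast with piecewise polynomial methods.
Moreover, $\|D_{H_L}\|\lesssim h^{-1}$ uniformly in $L$, so the stability limit of explicit time stepping does not deteriorate as the accuracy increases.
\end{remark}

\begin{remark}[Computation of the operator]
Formula \eqref{eq:R} does not use the eigenforms.
Truncating the Fourier integral for $\Phi$ and the two Neumann series expresses $W$, to accuracy $\eta$, through wave propagation over distances $h$ times a power of $|\log\eta|$.
As in numerical homogenisation, these local problems must resolve the coefficients and the singularities. The construction of Section \ref{sec:poly} needs no such problems.
\end{remark}

\subsection{General sources}

The data need not be band-limited. For an arbitrary source, the error concentrates near its support, uniformly in the frequency and however close this frequency is to a resonance.

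\begin{proposition}[Accuracy of the discrete resolvent]\label{prop:green}
In the setting of Theorem \ref{th:exact}, let $z\in\mathbb C$ satisfy $|z|\le c_0^2/(16h^2)$, and assume that $z$ is not an eigenvalue of $\Delta$ in degree $k$.
For $\zeta\in L^2\Lambda^k$, let $u:=(\Delta-z)^{-1}\zeta$ and $u_h:=(\Delta_H-z)^{-1}H^{-1}W^*\zeta$. Then, for all $L\ge0$,
\[
\|u-Wu_h\|_{O_L}\lesssim h^2\exp\big(-cL^{\beta^2}\big)\|\zeta\|,\qquad\text{where }O_L:=\{x\in\Omega:\dist(x,\supp\zeta)\ge Lh\}.
\]
\end{proposition}

\begin{proof}
Write $W^\dagger:=H^{-1}W^*$ for the adjoint of the isometry $W:(X,|\cdot|_H)\to L^2\Lambda$.
By Theorem \ref{th:exact}(iii), $u_h$ is well defined, and $W\psi(\Delta_H)W^\dagger=\psi(\Delta)$ for every function $\psi$ vanishing beyond $c_0^2/h^2$.
Splitting the resolvents with the cut-off $\varphi(2t/c_0)$, we infer
\[
u-Wu_h=h^2\big(\mu(hD)-W\mu(hD_H)W^\dagger\big)\zeta,\qquad\mu(t):=\frac{1-\varphi(2t/c_0)}{t^2-h^2z}.
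\]
The numerator vanishes for $|t|\le c_0/2$, and the roots of the denominator have modulus at most $c_0/4$.
Hence $|\mu^{(i)}(t)|\le C^{i+1}(i!)^{1/\beta}(1+t^2)^{-1}$, and $|\hat\mu(s)|\lesssim e^{-c|s|^\beta}$ uniformly in $z$.

Set $\Gamma(s):=e^{\mathrm ishD}-We^{\mathrm ishD_H}W^\dagger$, which has norm at most $2$.
The first term has reach at most $2a|s|h$. In the second, $W$, $W^\dagger$ and $hD_H$ are $\beta$-local, and the exponential series gives $\|(e^{\mathrm ishD_H})_\theta\|\le e^{C|s|}$ for $|\theta|\le\theta_0$.
Arguing as in Lemma \ref{lem:local}, we obtain
\[
\|\Gamma(s)\zeta\|_{O_L}\lesssim\min\big(1,e^{C|s|-\theta_0L^\beta}\big)\|\zeta\|.
\]
Since $u-Wu_h=\frac{h^2}{2\pi}\int_\Real\hat\mu(s)\Gamma(s)\zeta\,\dd s$, it remains to split this integral at $|s|=\theta_0L^\beta/(2C)$.
\end{proof}

\subsection{Optimality of the decay}

\begin{proposition}[Exponential decay is impossible]\label{prop:sharp}
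Let $\Omega=(0,\pi)^n$, with $\alpha^k=\id$ and natural boundary conditions. Take $c_0>0$ and any sequence of meshes with $h\to0$ and fixed $\rho$.
There are no uniformly $1$-local Hodge operators $H\simeq\id$ such that $\Delta_HJu=J\Delta u$ for all $u\in\Eig(c_0/h)$.
\end{proposition}

\begin{proof}
Assume the contrary. The origin is a mesh vertex. For $i\ge0$ and $\xi\in\mathbb C$, let $F_{i,h}(\xi)$ be the value at this vertex of the $0$-cochain $(h^2\Delta_H)^iJ\cos(\xi x_1/h)$.
The operators $h^2\Delta_H$ and $J$ are $1$-local. Using the weight $g=-|x|/h$, we get
\[
|F_{i,h}(\xi)|\le C^{i+1}h^{-n/2}\big\|e^{-\theta_0|x|/h}\cos(\xi x_1/h)\big\|\lesssim C^{i+1}\qquad\text{for }|\operatorname{Im}\xi|<\theta_0/2.
\]
By Montel's theorem, along a subsequence each $F_{i,h}$ converges locally uniformly in this strip to a holomorphic function $F_i$. Moreover, $F_0(0)=1$ since $J$ preserves constants.

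For $\xi\in h\mathbb N\cap[0,c_0]$, the function $\cos(\xi x_1/h)$ is an eigenfunction of $\Delta$, so $F_{i,h}(\xi)=\xi^{2i}F_{0,h}(\xi)$.
Hence $F_i=\xi^{2i}F_0$ on $[0,c_0]$, and thus in the whole strip.
For real $\xi$ with $\xi^2>C$, the bound $\xi^{2i}|F_0(\xi)|\lesssim C^{i+1}$ for all $i$ forces $F_0(\xi)=0$. So $F_0$ vanishes identically, a contradiction.
\end{proof}

\section{A polynomial Hodge operator of arbitrary degree}\label{sec:poly}

Proposition \ref{prop:sharp} rules out an exact operator with a fixed stencil. We now show that a fixed stencil allows any polynomial order.

To account for material interfaces, fix a partition of $\Omega$ into Lipschitz polytopes $\Omega_1,\dots,\Omega_q$, each of which is a union of elements. The constants may depend on this partition. Set $\|u\|_s^2:=\sum_i\|u\|_{H^s(\Omega_i)}^2$.

Let $W_0$ be any lowest-order lifting. A \emph{lowest-order Hodge operator} $H_0$ is one assembled from symmetric bilinear forms $(\cdot,\cdot)_{0,T}$ on the cochains of each element, such that
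\begin{equation}\label{eq:H0}
(v,v)_{0,T}\simeq|v|_T^2,\qquad(I\gamma,v)_{0,T}=(\gamma,W_0v)_T\quad\text{for every constant form $\gamma$}.
\end{equation}
These are the usual mimetic stability and consistency conditions.
They always hold for $H_0=W_0^*W_0$.
They also hold for the diagonal operator of the Yee scheme on a Cartesian grid with elementwise constant scalar coefficients, taking for $W_0$ the tensor-product Whitney forms.

Fix a degree $r\ge0$. Enlarging $V$ if necessary, we assume that $m\ge r+1$.

\begin{theorem}[Hodge operator of arbitrary degree]\label{th:poly}
Let $H_0$ be a lowest-order Hodge operator and let $\eta\in(0,1)$.
There are $L_\eta$, $C_\eta$ and $h_\eta>0$, depending on $r$ and $\eta$ but not on the mesh, with the following property.
If $h\le h_\eta$, there are a cochain map $W:X\to V$ and a Hodge operator $H=A^*A$ such that:
\begin{enumerate}
\item[(i)] $IW=\id$, and $W$, $A$ and $A^{-1}$ have reach at most $L_\eta h$;
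\item[(ii)] $\|W-W_0\|\le\eta$ and $(1-\eta)H_0\le H\le(1+\eta)H_0$;
\item[(iii)] for all integers $1\le s\le r+1$ and all $u\in H\Lambda$ with $\|u\|_s<\infty$,
\begin{equation}\label{eq:order}
\|u-WJu\|+|\varepsilon_H(u)|\le C_\eta h^s\|u\|_s.
\end{equation}
For natural boundary conditions, the left-hand side vanishes if $u$ is a polynomial form of degree at most $r$.
\end{enumerate}
\end{theorem}

\begin{remark}[A Yee scheme of arbitrary order]
By Lemma \ref{lem:error}, the scheme \eqref{eq:yee} based on $H$ converges with order $r+1$ to piecewise smooth solutions, up to the boundary and the interfaces.
It is explicit: in the variables $AE_h$ and $AB_h$, the mass matrices are the identity and the differential $A\dd_hA^{-1}$ is sparse.
By (ii) and \eqref{eq:maxmin}, the largest eigenvalue of $\Delta_H$ is at most $\frac{1+\eta}{1-\eta}$ times that of $\Delta_{H_0}$. The stability limit on the time step is therefore as close as desired to that of the lowest-order scheme.
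\end{remark}

\begin{remark}[Comparison with Finite Elements and DDR]
The space $WX$ is a conforming piecewise polynomial subcomplex whose only degrees of freedom are the integrals over the cells.
Since $WJ$ is a uniformly bounded cochain projection onto it, the theory of \cite{AFW10} applies to its Galerkin discretisations.
On a hexahedron, the discrete $H(\mathrm{curl})$ space has $12$ unknowns for every $r$, against $174$ for the degree $3$ in \cite{DDR}. The price is a wider stencil, and an error constant that grows with it.
\end{remark}

\subsection{Preliminary results}\label{sec:blocks}

Let $M\ge13$ and $\ell:=Mh$, with $\ell$ small compared with the subdomains. In the rest of Section \ref{sec:poly}, hidden constants do not depend on $M$.

In each $\Omega_i$, choose a maximal $\ell$-separated set of points $z_b$ among those whose distance to $\partial\Omega_i$ is at least $\ell$.
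Assign each element $T$ of $\Omega_i$ to a point of this set closest to $x_T$. The \emph{block} $\omega_b$ is the union of the elements assigned to $z_b$.
Denote by $\mathrm B(z,t)$ the ball of centre $z$ and radius $t$. The separation and the cone condition give
\begin{equation}\label{eq:blocks}
\mathrm B(z_b,\ell/3)\subset\omega_b\subset\mathrm B(z_b,C\ell).
\end{equation}
The boundary of $\omega_b$ lies within distance $h$ of $\partial\Omega_i$ or of one of a bounded number of bisecting hyperplanes. Its $2h$-neighbourhood thus has measure $\lesssim h\ell^{n-1}$.

Let $\Br=\bigoplus_b\Br_b\subset L^2\Lambda$, where $\Br_b$ is the space of polynomial forms of degree at most $r$ on $\omega_b$.
For a form that belongs to $\mathcal P_m^-$ on each simplex, with no continuity, define its image in $V$ under $\Av$ by averaging each degree of freedom over the $n$-simplices that share it. For essential boundary conditions, the boundary degrees of freedom are set to zero.
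The operator $\Av$ is a locally $L^2$-bounded projection onto $V$. We set
\[
Q:=I\Av:\Br\to X.
\]
For $u\in H\Lambda$ and $1\le s\le r+1$, it holds
\begin{equation}\label{eq:approx}
\dist(u,\Br)\lesssim\ell^s\|u\|_s,\qquad\|u-\pi u\|\lesssim\dist(u,V)\lesssim h^s\|u\|_s.
\end{equation}
The first bound follows by extending $u$ from each $\Omega_i$ and applying the Bramble--Hilbert lemma on the larger balls in \eqref{eq:blocks}.
The last is the standard estimate for averaged local projections, which only uses the continuity of the traces of $u$ across facets \cite{EG,GHL}.

\begin{lemma}[Sampling of polynomials on blocks]\label{lem:sampling}
For all $p\in\Br$,
\begin{equation}\label{eq:osc}
\sum_T\min_{\gamma\text{ constant}}\|\Av p-\gamma\|_T^2\lesssim M^{-1}\|p\|^2.
\end{equation}
Moreover, let $\nu>0$, and let $O\subset\mathrm B(z_b,\ell/4)$ be a ball of radius $\nu\ell$. If $M$ is large enough depending on $\nu$, then
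\begin{equation}\label{eq:norming}
\|p\|_{\omega_b}\le C_\nu|\one_OQp|\qquad\forall p\in\Br.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:blocks} and the equivalence of norms on polynomials,
\[
\|p\|_{L^\infty(\omega_b)}+\ell\|\nabla p\|_{L^\infty(\omega_b)}\lesssim\ell^{-n/2}\|p\|_{\omega_b}.
\]
On the elements of $\omega_b$ that do not touch $\partial\omega_b$, we have $\Av p=p$. These elements contribute $\lesssim M^{-2}\|p\|_{\omega_b}^2$ to \eqref{eq:osc}.
On the other elements we take $\gamma=0$. The measure of the $2h$-neighbourhoods of the block boundaries bounds their total contribution by $CM^{-1}\|p\|^2$.

Let $O'$ be the union of the elements contained in $O$. It contains a ball of radius $\nu\ell/2$ if $M\ge2/\nu$, and $\Av p=p$ there. Using \eqref{eq:W0} and \eqref{eq:Pi}, with constants depending on $\nu$,
\[
\|p\|_{\omega_b}\lesssim\|p\|_{O'}\le\|W_0Qp\|_{O'}+\|\Pi\Av p\|_{O'}\lesssim|\one_OQp|+M^{-1}\|p\|_{\omega_b}.
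\]
The last term is absorbed for $M$ large.
\end{proof}

\subsection{Whitney forms of arbitrary degree}

\begin{proposition}[High-order lifting of cochains]\label{prop:whitney}
For $M$ large enough, there is a cochain map $W:X\to V$ of reach at most $C\ell$ such that $IW=\id$, $\|W-W_0\|\lesssim M^{-1/2}$, and
\begin{equation}\label{eq:W.approx}
\|w-WIw\|\lesssim\dist(w,\Br)\qquad\forall w\in V.
\end{equation}
\end{proposition}

\begin{proof}
For $v\in X$, let $Fv\in\Br$ be given on each block by the polynomial $p$ that minimises $|\one_{\mathrm B(z_b,\ell/4)}(Qp-v)|$.
By \eqref{eq:norming}, $F$ is well defined, $\|F\|\lesssim1$ and $FQ=\id$.
The reconstruction $\Lambda:=\Av F$ is accurate, but does not commute with the differentials. We correct this by setting
\begin{equation}\label{eq:W.poly}
W:=W_0+\dd K\Pi\Lambda+K\Pi\Lambda\dd_h.
\end{equation}
This is a cochain map of reach at most $C\ell$, and $IW=\id$ since $K$ takes values in the subcomplex $\mathcal N$.
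By \eqref{eq:Pi} and \eqref{eq:osc}, $\|\Pi\Lambda\|\lesssim M^{-1/2}$. With \eqref{eq:scaling} and $\|K\|\lesssim h$, this gives $\|W-W_0\|\lesssim M^{-1/2}$.

Let $w\in V$ and $p\in\Br$. From $FQ=\id$ we get $\Lambda I\Av p=\Av p$, and therefore
\begin{equation}\label{eq:Lambda}
\|w-\Lambda Iw\|=\|(\id-\Lambda I)\Av(w-p)\|\lesssim\|w-p\|.
\end{equation}
Lemma \ref{lem:K} gives $w-W_0Iw=\dd K\Pi w+K\Pi\dd w$. Combining this with \eqref{eq:W.poly}, we obtain
\[
w-WIw=\dd K\Pi(w-\Lambda Iw)+K\Pi(\dd w-\Lambda I\dd w).
\]
Let $p'\in\Br$ be the blockwise exterior derivative of $p$. Applying \eqref{eq:Lambda} to $(w,p)$ and $(\dd w,p')$, and then \eqref{eq:scaling} on each element, we conclude that
\[
\|w-WIw\|\lesssim\|w-p\|+h\|\dd w-p'\|\lesssim\|w-p\|.\qedhere
\]
\end{proof}

\subsection{Construction of the Hodge operator}

The Galerkin operator $G:=W^*W$ has the desired order, but its inverse is in general dense.
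Lemma \ref{lem:cholesky} gives sparse inverses, but destroys consistency.
We restore consistency exactly by means of two further factors, each with a sparse inverse.

\begin{proof}[Proof of Theorem \ref{th:poly}]
Let $\tau\in(0,1)$ be a small number, to be fixed in Point 5. Hidden constants do not depend on $\tau$.

\step{1. \emph{Reduction to a perturbation of the identity.}}
Take $W$ from Proposition \ref{prop:whitney}, with a block size $M_1h$ such that $\|W-W_0\|\le\tau$.
The operator $H_0$ has reach at most $h$, so it is $1$-local. Lemma \ref{lem:cholesky} gives $A_1$ such that $\|A_1^{\pm1}\|\lesssim1$ and $\|A_1^*A_1-H_0\|\le\tau$. Define the symmetric matrix
\[
S:=(A_1^{-1})^*GA_1^{-1}-\id.
\]
There is $t\ge1$, depending on $\tau$ but not on the mesh, such that $A_1$, $A_1^{-1}$ and $S$ have reach at most $th$.

We now introduce a second family of blocks, of size $\ell=Mh$ with $M\ge\tau^{-2}$ and $M/t$ large. From here on, $\omega_b$, $\Br$ and $Q$ refer to this family.
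By \eqref{eq:W0} and \eqref{eq:H0}, the local contributions to $H_0$ and $W_0^*W_0$ agree when one argument is the interpolate of a constant.
Hence \eqref{eq:osc} yields $\|(W_0^*W_0-H_0)Q\|\lesssim M^{-1/2}\le\tau$. Setting $Y:=A_1Q$, we infer
\begin{equation}\label{eq:SY}
\|Y\|\lesssim1,\qquad\|SY\|\lesssim\|(G-A_1^*A_1)Q\|\lesssim\tau.
\end{equation}
We will build a symmetric matrix $\Theta$ close to the identity, sparse with sparse inverse, such that $\Theta Y=(\id+S)Y$.

\step{2. \emph{Windows.}}
Let $Y_b$ be the restriction of $Y$ to $\Br_b$. The images of $Y_b$ and $SY_b$ are supported in the $4th$-neighbourhood $\omega_b^+$ of $\omega_b$.
Write $b\sim b'$ if $\omega_b^+\cap\omega_{b'}^+\neq\emptyset$, including the case $b=b'$.
If $M\ge49t$, then by \eqref{eq:blocks} each $b$ has at most $N_0\lesssim1$ neighbours, and $\mathrm B(z_b,\ell/4)$ meets no $\omega_{b'}^+$ with $b'\neq b$.

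Choose $N_0+1$ disjoint balls of radius $\nu\ell$ in $\mathrm B(z_b,\ell/4)$, with $\nu\simeq1$. We call them \emph{windows}.
Reserve one window $O_{bb'}$ for each $b'\sim b$, and one further window $O_b$.
Let $O$ be any of them, and let $O^-$ be the concentric ball with half its radius.
If $\nu M>2t$, then $\one_{O^-}Q=\one_{O^-}A_1^{-1}\one_OY$. So \eqref{eq:norming} gives, for $M$ large,
\[
\|p\|_{\omega_b}\lesssim|\one_OYp|.
\]
Moreover, $\one_OYp$ depends only on $p|_{\omega_b}$.
Least-squares inversion thus provides degree-preserving maps $F_{bb'},F_b:X\to\Br_b$ of norm $\lesssim1$, which only use the unknowns in $O_{bb'}$ and $O_b$ respectively, and satisfy
\begin{equation}\label{eq:windows}
F_{bb'}Yp=F_bYp=p|_{\omega_b}\qquad\forall p\in\Br.
\end{equation}

\step{3. \emph{Matching the products of polynomials.}}
Define the symmetric matrix
\[
\Theta_1:=\id+\sum_b\sum_{b'\sim b}F_{bb'}^*\,(Y_b^*SY_{b'})\,F_{b'b}.
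\]
It couples unknowns only within one of the disjoint sets $O_{bb'}\cup O_{b'b}$, and is the identity outside them.
By \eqref{eq:SY}, $\|\Theta_1-\id\|\lesssim\tau$. For $\tau$ small, $\Theta_1$ is therefore positive definite, and $\Theta_1^{\pm1/2}$ have reach at most $C\ell$.
Since $Y_b^*SY_{b'}=0$ unless $b\sim b'$, \eqref{eq:windows} gives
\begin{equation}\label{eq:gram}
Y^*\Theta_1Y=Y^*(\id+S)Y.
\end{equation}

\step{4. \emph{Matching the action on polynomials.}}
Set $\Xi:=(\id+S-\Theta_1)Y$. Then $\|\Xi\|\lesssim\tau$, and $\Xi^*Y=0$ by \eqref{eq:gram}.
Let $F_\bullet:X\to\Br$ have components $F_b$, and set
\[
\Theta_2:=\id+\Xi F_\bullet.
\]
Since $\Theta_1$ is the identity on the windows $O_b$, we have $F_\bullet\Theta_1=F_\bullet$. Together with $F_\bullet Y=\id$, this yields
\[
\Theta_2^*Y=Y,\qquad\Theta_2\Theta_1Y=\Theta_1Y+\Xi=(\id+S)Y.
\]
Hence $\Theta:=\Theta_2\Theta_1\Theta_2^*$ satisfies $\Theta Y=(\id+S)Y$ and $\|\Theta-\id\|\lesssim\tau$.

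The operator $F_\bullet\Xi=F_\bullet SY$ has norm $\lesssim\tau$. It maps each $\Br_b$ into itself, because $O_{b'}$ does not meet $\omega_b^+$ for $b'\neq b$. Consequently, for $\tau$ small,
\[
\Theta_2^{-1}=\id-\Xi(\id+F_\bullet\Xi)^{-1}F_\bullet
\]
has reach at most $C\ell$, like $\Theta_2$.

\step{5. \emph{Conclusion.}}
Set $A:=\Theta_1^{1/2}\Theta_2^*A_1$ and $H:=A^*A=A_1^*\Theta A_1$. All the factors preserve the degree, and $\|H-H_0\|\lesssim\tau$.
Fixing $\tau$ small enough in terms of $\eta$ gives (ii).
This also fixes $M_1$, $t$ and $M$, and (i) follows. We choose $h_\eta$ so that both families of blocks exist.

By Point 4, $HQ=A_1^*(\id+S)A_1Q=GQ$. Therefore, for all $p\in\Br$ and $v\in X$,
\[
(\varepsilon_H(u),v)_H=\langle(H-G)(Ju-Qp),v\rangle+(WJu-u,Wv).
\]
We have $|Ju-Qp|=|I\Av(\pi u-p)|\lesssim\|\pi u-p\|$. Applying \eqref{eq:W.approx} to $w=\pi u$, and denoting by $\Br^{(1)}$ the polynomial space on the first family of blocks, we arrive at
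\[
\|u-WJu\|+|\varepsilon_H(u)|\lesssim\|u-\pi u\|+\dist(u,\Br^{(1)})+\dist(u,\Br).
\]
Now \eqref{eq:order} follows from \eqref{eq:approx}. For natural boundary conditions, the right-hand side vanishes on polynomial forms of degree at most $r$.
\end{proof}

\subsection{Diagonal Hodge operators}

For smooth compactly supported functions $\psi$ and $\psi'$, consider the error
\[
e_H(\psi,\psi'):=(I\dd\psi,I\dd\psi')_H-(\dd\psi,\dd\psi').
\]
For the operator of Theorem \ref{th:poly}, it is $O(h^{r+1})$. This follows from \eqref{eq:order}, and from the bound $|Iu-Ju|=O(h^{r+1})$ for smooth compactly supported $u$, obtained by comparing $\pi u$ with the canonical interpolate of $u$ in $V$.
The next result, an order barrier of Godunov type, shows that this operator cannot be diagonal when $r\ge2$, whatever the mesh.

\begin{proposition}[Order barrier for diagonal operators]
Let $H\simeq\id$ be diagonal on $X^1$, and let $\psi\in C_c^\infty(\Omega)$ be nonzero. There is $c_\psi>0$ such that, for $h$ small enough,
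\[
4e_H(\psi^3,\psi)-3e_H(\psi^2,\psi^2)\ge c_\psi h^2.
\]
\end{proposition}

\begin{proof}
The continuous terms cancel by the chain rule.
Write $(v,v)_H=\sum_fw_fv_f^2$ on $X^1$, so that $w_f\simeq h^{n-2}$ and $\sum_fw_f\lesssim h^{-2}$.
Apply the identity $4(x^3-y^3)(x-y)-3(x^2-y^2)^2=(x-y)^4$ to the values of $\psi$ at the ends of each edge. The left-hand side of the claimed inequality then equals
\[
\sum_fw_f(I\dd\psi)_f^4\ \ge\ \frac{|I\dd\psi|_H^4}{\sum_fw_f}\ \gtrsim\ h^2\|W_0I\dd\psi\|^4.
\]
Finally, \eqref{eq:W0} implies that $W_0I\dd\psi\to\dd\psi\neq0$ in $L^2\Lambda$ as $h\to0$.
\end{proof}

\begin{thebibliography}{99}\footnotesize
\bibitem{AFW06} D. N. Arnold, R. S. Falk, R. Winther. Finite element exterior calculus, homological techniques, and applications. \emph{Acta Numer.} 15, 2006.
\bibitem{AFW10} D. N. Arnold, R. S. Falk, R. Winther. Finite element exterior calculus: from Hodge theory to numerical stability. \emph{Bull. Amer. Math. Soc.} 47, 2010.
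\bibitem{BD} D. S. Balsara, M. Dumbser. Divergence-free MHD on unstructured meshes using high order finite volume schemes based on multidimensional Riemann solvers. \emph{J. Comput. Phys.} 299, 2015.
\bibitem{VEM} L. Beir\~ao da Veiga, F. Brezzi, L. D. Marini, A. Russo. $H(\mathrm{div})$ and $H(\mathrm{curl})$-conforming virtual element methods. \emph{Numer. Math.} 133, 2016.
\bibitem{BW} W. Bietenholz, U.-J. Wiese. Perfect lattice actions for quarks and gluons. \emph{Nuclear Phys. B} 464, 1996.
\bibitem{BDDH} F. Bonaldi, D. A. Di Pietro, J. Droniou, K. Hu. An exterior calculus framework for polytopal methods. arXiv:2303.11093.
\bibitem{BE} J. Bonelle, A. Ern. Analysis of compatible discrete operator schemes for elliptic problems on polyhedral meshes. \emph{ESAIM Math. Model. Numer. Anal.} 48, 2014.
\bibitem{BK} A. Bossavit, L. Kettunen. Yee-like schemes on a tetrahedral mesh, with diagonal lumping. \emph{Int. J. Numer. Model.} 12, 1999.
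\bibitem{BBM} F. Brezzi, A. Buffa, G. Manzini. Mimetic scalar products of discrete differential forms. \emph{J. Comput. Phys.} 257, 2014.
\bibitem{BRSV} A. Buffa, J. Rivas, G. Sangalli, R. V\'azquez. Isogeometric discrete differential forms in three dimensions. \emph{SIAM J. Numer. Anal.} 49, 2011.
\bibitem{CS} M. Campos Pinto, E. Sonnendr\"ucker. Gauss-compatible Galerkin schemes for time-dependent Maxwell equations. \emph{Math. Comp.} 85, 2016.
\bibitem{CGT} J. Cheeger, M. Gromov, M. Taylor. Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds. \emph{J. Differential Geom.} 17, 1982.
\bibitem{Christiansen} S. H. Christiansen. A construction of spaces of compatible differential forms on cellular complexes. \emph{Math. Models Methods Appl. Sci.} 18, 2008.
\bibitem{CMO} S. H. Christiansen, H. Z. Munthe-Kaas, B. Owren. Topics in structure-preserving discretization. \emph{Acta Numer.} 20, 2011.
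\bibitem{CW} S. H. Christiansen, R. Winther. Smoothed projections in finite element exterior calculus. \emph{Math. Comp.} 77, 2008.
\bibitem{CP} L. Codecasa, M. Politi. Explicit, consistent, and conditionally stable extension of FD-TD to tetrahedral grids by FIT. \emph{IEEE Trans. Magn.} 44, 2008.
\bibitem{CT} J.-M. Combes, L. Thomas. Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. \emph{Comm. Math. Phys.} 34, 1973.
\bibitem{CGLM} H. D. Cornean, D. Gontier, A. Levitt, D. Monaco. Localised Wannier functions in metallic systems. \emph{Ann. Henri Poincar\'e} 20, 2019.
\bibitem{CM} M. Costabel, A. McIntosh. On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains. \emph{Math. Z.} 265, 2010.
\bibitem{DD23} D. A. Di Pietro, J. Droniou. An arbitrary-order discrete de Rham complex on polyhedral meshes: exactness, Poincar\'e inequalities, and consistency. \emph{Found. Comput. Math.} 23, 2023.
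\bibitem{Ser} D. A. Di Pietro, J. Droniou. Homological- and analytical-preserving serendipity framework for polytopal complexes, with application to the DDR method. \emph{ESAIM Math. Model. Numer. Anal.} 57, 2023.
\bibitem{DDHP} D. A. Di Pietro, J. Droniou, M.-L. Hanot, S. Pitassi. Uniform Poincar\'e inequalities for the discrete de Rham complex of differential forms. arXiv:2501.16116.
\bibitem{DDP} D. A. Di Pietro, J. Droniou, S. Pitassi. Conforming lifting and adjoint consistency for the Discrete de Rham complex of differential forms. arXiv:2509.21449.
\bibitem{DDR} D. A. Di Pietro, J. Droniou, F. Rapetti. Fully discrete polynomial de Rham sequences of arbitrary degree on polygons and polyhedra. \emph{Math. Models Methods Appl. Sci.} 30, 2020.
\bibitem{Dodziuk} J. Dodziuk. Eigenvalues of the Laplacian on forms. \emph{Proc. Amer. Math. Soc.} 85, 1982.
\bibitem{ELL} W. E, T. Li, J. Lu. Localized bases of eigensubspaces and operator compression. \emph{Proc. Natl. Acad. Sci. USA} 107, 2010.
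\bibitem{ER} H. Egger, B. Radu. A Yee-like finite-element scheme for Maxwell's equations on unstructured grids. arXiv:2306.01182.
\bibitem{EG} A. Ern, J.-L. Guermond. Finite element quasi-interpolation and best approximation. \emph{ESAIM Math. Model. Numer. Anal.} 51, 2017.
\bibitem{FG} H. G. Feichtinger, K. Gr\"ochenig. Iterative reconstruction of multivariate band-limited functions from irregular sampling values. \emph{SIAM J. Math. Anal.} 23, 1992.
\bibitem{GHV} D. Gallistl, P. Henning, B. Verf\"urth. Numerical homogenization of $H(\mathrm{curl})$-problems. \emph{SIAM J. Numer. Anal.} 56, 2018.
\bibitem{GHL} E. Gawlik, M. J. Holst, M. W. Licht. Local finite element approximation of Sobolev differential forms. \emph{ESAIM Math. Model. Numer. Anal.} 55, 2021.
\bibitem{GQ} A. S. Glasser, H. Qin. Generalized Yee methods: scalable symplectic finite element Maxwell solvers. arXiv:2301.01753.
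\bibitem{GP} J. Guzm\'an, P. Potu. A framework for analysis of DEC approximations to Hodge-Laplacian problems using generalized Whitney forms. arXiv:2505.08934.
\bibitem{Hiptmair} R. Hiptmair. Discrete Hodge operators. \emph{Numer. Math.} 90, 2001.
\bibitem{Jaffard} S. Jaffard. Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur diagonale et quelques applications. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 7, 1990.
\bibitem{LMSY} R. Li, P. Ming, Z. Sun, Z. Yang. An arbitrary-order discontinuous Galerkin method with one unknown per element. \emph{J. Sci. Comput.} 80, 2019.
\bibitem{Licht} M. W. Licht. Smoothed projections and mixed boundary conditions. \emph{Math. Comp.} 88, 2019.
\bibitem{Maier} R. Maier. A high-order approach to elliptic multiscale problems with general unstructured coefficients. \emph{SIAM J. Numer. Anal.} 59, 2021.
\bibitem{MP} A. M{\aa}lqvist, D. Peterseim. Computation of eigenvalues by numerical upscaling. \emph{Numer. Math.} 130, 2015.
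\bibitem{Pesenson} I. Pesenson. A sampling theorem on homogeneous manifolds. \emph{Trans. Amer. Math. Soc.} 352, 2000.
\bibitem{Peterseim} D. Peterseim. Eliminating the pollution effect in Helmholtz problems by local subscale correction. \emph{Math. Comp.} 86, 2017.
\bibitem{Picard} R. Picard. An elementary proof for a compact imbedding result in generalized electromagnetic theory. \emph{Math. Z.} 187, 1984.
\bibitem{PTS} S. Pitassi, F. Trevisan, R. Specogna. Explicit geometric construction of sparse inverse mass matrices for arbitrary tetrahedral grids. \emph{Comput. Methods Appl. Mech. Engrg.} 377, 2021.
\bibitem{RB} F. Rapetti, A. Bossavit. Whitney forms of higher degree. \emph{SIAM J. Numer. Anal.} 47, 2009.
\bibitem{SSO} F. Sch\"afer, T. J. Sullivan, H. Owhadi. Compression, inversion, and approximate PCA of dense kernel matrices at near-linear computational complexity. \emph{Multiscale Model. Simul.} 19, 2021.
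\bibitem{Yee} K. S. Yee. Numerical solution of initial boundary value problems involving Maxwell's equations in isotropic media. \emph{IEEE Trans. Antennas Propag.} 14, 1966.
\end{thebibliography}

\end{document}
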